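\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[a4paper,tmargin=40mm,bmargin=35mm,hmargin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Convention}[Theorem]{Convention}
\newtheorem{Setting}[Theorem]{Setting}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Hom}{Hom}
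\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Spec}{Spec}

\title[Exact direct products and affineness]{Exact direct products of quasi-coherent sheaves and affineness: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kanda showed that a divisorial noetherian scheme is affine as soon as its category of quasi-coherent sheaves has exact direct products. We give a short elementary proof, which consists in writing down one countable product of epimorphisms and applying Nakayama's lemma. It does not use the noetherian hypothesis. An independent argument extends the theorem to all quasi-compact quasi-separated schemes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The category $\QCoh X$ of quasi-coherent sheaves on a scheme $X$ has all direct products, but they need not commute with restriction to open subsets. As a result, their exactness, which is Grothendieck's condition Ab4*, cannot be checked locally. It holds when $X$ is affine, and the classical examples of its failure are
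\begin{itemize}
\item punctured spectra of regular local rings of dimension at least two, due to Roos \cite[Example~3]{Roo66}, and
\item $\mathbb{P}^{1}$ over a field, due to Keller (see \cite[Example~4.9]{Kra05}).
\end{itemize}
Kanda \cite[Theorem~1.1]{Kan19} proved that Ab4* characterizes the affine schemes among the noetherian schemes that are divisorial, that is, have an ample family of invertible sheaves (Definition~\ref{def:div}).

Our purpose is to give a simple proof of this theorem. The proof yields the following statement, whose conditions (2)--(4) for noetherian $X$ are Kanda's result:

\begin{Theorem}[Theorem~\ref{thm:main}]\label{intro:main}
For a divisorial scheme $X$, noetherian or not, these four statements are equivalent:
\begin{enumerate}
\item Countable direct products are exact in $\QCoh X$.
\item All direct products are exact in $\QCoh X$.
\item There are enough projective objects in $\QCoh X$.
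\item The scheme $X$ is affine.
\end{enumerate}
\end{Theorem}

As in \cite{Kan19}, there is a consequence for arbitrary schemes:

\begin{Corollary}[Corollary~\ref{cor:closed}]
If $\QCoh X$ has exact countable direct products, then every divisorial closed subscheme of the scheme $X$ is affine.
\end{Corollary}

The only earlier proof that we know is the original one. It presents $\QCoh X$ as a quotient of a category of graded modules by a many-object Gabriel-Popescu theorem, adapts to that setting Roos' structure theorem for categories with Ab6 and Ab4* \cite{Roo65}, and then shows that the kernel of the quotient functor vanishes, through five lemmas involving a second localizing subcategory and two noetherian inductions. Serre's cohomological criterion finishes the argument.

Our proof uses none of these steps. Cover $X$ by affine open subsets $X_{s_{1}},\ldots,X_{s_{r}}$, where $s_{i}$ is a section of an invertible sheaf $\cL_{i}$. If the product over $n\geq 1$ of the epimorphisms
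\[
(s_{1}^{n},\ldots,s_{r}^{n})\colon\cL_{1}^{-n}\oplus\cdots\oplus\cL_{r}^{-n}\to\cO_{X}
\]
is an epimorphism, then clearing denominators gives a single exponent $N$ such that each $s_{i}^{N}$ is a combination of $s_{1}^{n},\ldots,s_{r}^{n}$ for \emph{every} $n$. The case $n=2N$ says that the ideal $(s_{1}^{N},\ldots,s_{r}^{N})$ of the ring of sections is idempotent. Nakayama's lemma then shows that it is the unit ideal, and this makes $X$ affine.

The proof of Kanda's theorem is complete at the end of Section~\ref{sec:div}. Section~\ref{sec:qcqs} is a supplement. At the cost of using sheaf cohomology, it removes the ample family as well, which gives a result that we have not seen in the literature:

\begin{Theorem}[Theorem~\ref{thm:qcqs}]
Statements \textup{(2)}, \textup{(3)}, and \textup{(4)} of Theorem~\ref{intro:main} are equivalent for every quasi-compact quasi-separated scheme $X$, and in particular for every noetherian scheme.
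\end{Theorem}

\begin{Remark}
Several ideas come from earlier work. Testing exactness on epimorphisms from increasingly negative bundles onto $\cO_{X}$ is the idea of Keller's example. The multigraded ring of sections and its commutativity are central in \cite{Kan19}. The link between Ab4* and idempotent ideals is due to Roos \cite{Roo65}; see \cite{MPSV25,Kan26} for recent work on it in general Grothendieck categories. Corollary~\ref{cor:tools}~(2) is the last step in the usual proof of Serre's criterion, and Lemma~\ref{lem:universal} is a form of Grothendieck's projective effacements \cite[p.~137]{Gro57}. What shortens the proof is the observation that a Keller-type product directly supplies an idempotent ideal that is \emph{finitely generated}.
\end{Remark}

\section{Localization of sections and Nakayama's lemma}

Everything in this section is standard.

\subsection{Preliminaries}

\begin{Convention}
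Direct products of quasi-coherent sheaves are taken in $\QCoh X$, where they exist by \cite[Tag~077P]{Stacks}. We use only their universal property. They are always left exact, so exactness means that a product of epimorphisms is an epimorphism.

For an invertible sheaf $\cL$ and $n\in\bbZ$, we write $\cL^{n}$ for $\cL^{\otimes n}$. For $s\in\Gamma(X,\cL)$, we write $X_{s}$ for the open subset on which $s$ generates $\cL$. Tensor products of sections are written as products.
\end{Convention}

\subsection{Localization of sections}

\begin{Proposition}[{\cite[Lemma~II.5.14]{Har77}, \cite[Tag~01PW]{Stacks}}]\label{prop:loc}
Let $X$ be quasi-compact and quasi-separated, let $s$ be a global section of an invertible sheaf $\cL$, and let $\cM\in\QCoh X$. Sending $m\in\Gamma(X,\cM\otimes\cL^{N})$ to $m/s^{N}$ gives an isomorphism
\[
\varinjlim\bigl(\Gamma(X,\cM)\xrightarrow{s}\Gamma(X,\cM\otimes\cL)\xrightarrow{s}\Gamma(X,\cM\otimes\cL^{2})\xrightarrow{s}\cdots\bigr)\cong\Gamma(X_{s},\cM).
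\]
\end{Proposition}

\begin{Corollary}\label{cor:tools}
Let $X$, $\cL$, and $s$ be as above.
\begin{enumerate}
\item Suppose that $X_{s}$ is affine. If $\cP\to\cQ$ is an epimorphism in $\QCoh X$ and $q\in\Gamma(X,\cQ)$, then $qs^{N}$ lifts to $\Gamma(X,\cP\otimes\cL^{N})$ for all sufficiently large $N$.
\item If $1=f_{1}+\cdots+f_{r}$ in $A:=\Gamma(X,\cO_{X})$ and each $X_{f_{i}}$ is affine, then $X$ is affine.
\end{enumerate}
\end{Corollary}

\begin{proof}
(1) The direct limit of the maps $\Gamma(X,\cP\otimes\cL^{N})\to\Gamma(X,\cQ\otimes\cL^{N})$ is $\Gamma(X_{s},\cP)\to\Gamma(X_{s},\cQ)$, which is surjective because $X_{s}$ is affine.

(2) The open subsets $\Spec A_{f_{i}}$ cover $\Spec A$. Over each of them, the canonical morphism $X\to\Spec A$ restricts to $X_{f_{i}}\to\Spec A_{f_{i}}$. This is an isomorphism, since $X_{f_{i}}$ is affine and has coordinate ring $A_{f_{i}}$ by Proposition~\ref{prop:loc}.
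\end{proof}

\subsection{Nakayama's lemma}

\begin{Proposition}[{\cite[Corollary~2.5]{AM69}}]\label{prop:nak}
Let $J$ be an ideal of a commutative ring and let $M$ be a finitely generated module with $JM=M$. Then some element of $J$ acts on $M$ as the identity.
\end{Proposition}

\section{Divisorial schemes}\label{sec:div}

We use the same notion of divisorial scheme as \cite{Kan19}:

\begin{Definition}\label{def:div}
A scheme $X$ is \emph{divisorial} if it is quasi-compact and quasi-separated and has an \emph{ample family}. This is a finite family of invertible sheaves such that the subsets $X_{s}$ form a basis of the topology, where $s$ ranges over the global sections of tensor products of nonnegative powers of its members.
\end{Definition}

\begin{Setting}\label{setting}
Let $X$ be a divisorial scheme.
\begin{enumerate}
\item Each $x\in X$ has an affine open neighborhood $V$ on which all members of the ample family are trivial. If $x\in X_{s}\subset V$ with $s$ as in Definition~\ref{def:div}, then $X_{s}$ is a principal open subset of $V$, hence affine. By quasi-compactness, we can therefore fix invertible sheaves $\cL_{1},\ldots,\cL_{r}$ (repetitions allowed) and sections $s_{i}\in\Gamma(X,\cL_{i})$ such that the $X_{s_{i}}$ are affine and cover $X$.
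\item We regard $s_{1},\ldots,s_{r}$ as homogeneous elements of the commutative $\bbZ^{r}$-graded ring
\[
S:=\bigoplus_{(d_{1},\ldots,d_{r})\in\bbZ^{r}}\Gamma(X,\cL_{1}^{d_{1}}\otimes\cdots\otimes\cL_{r}^{d_{r}}),
\]
whose part of degree zero is $\Gamma(X,\cO_{X})$.
\end{enumerate}
\end{Setting}

\begin{Lemma}\label{lem:idem}
In Setting~\ref{setting}, suppose that countable direct products are exact in $\QCoh X$. Then for some $N\geq 1$, the ideal $J:=(s_{1}^{N},\ldots,s_{r}^{N})$ of $S$ satisfies $J=J^{2}$.
\end{Lemma}

\begin{proof}
For each $n\geq 1$, the morphism
\[
p_{n}\colon\cE_{n}:=\bigoplus_{j=1}^{r}\cL_{j}^{-n}\to\cO_{X},\qquad(a_{j})_{j}\mapsto\sum_{j}a_{j}s_{j}^{n},
\]
is an epimorphism, since the $X_{s_{j}}$ cover $X$. By assumption, so is
\[
\prod_{n}p_{n}\colon\cP:=\prod_{n\geq 1}\cE_{n}\to\cQ:=\prod_{n\geq 1}\cO_{X}.
\]
Let $q\in\Gamma(X,\cQ)=\Hom(\cO_{X},\cQ)$ be the section all of whose components are $1$. By Corollary~\ref{cor:tools}~(1), there is $N\geq 1$ such that $qs_{i}^{N}$ lifts to $\Gamma(X,\cP\otimes\cL_{i}^{N})$ for each $i=1,\ldots,r$.

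Now apply the projections onto the factors of index $n=2N$, tensored with $\cL_{i}^{N}$. They send $qs_{i}^{N}$ to $s_{i}^{N}$, and they send its lift to a section $(a_{ij})_{j}$ of $\cE_{2N}\otimes\cL_{i}^{N}$ that lifts $s_{i}^{N}$. In other words,
\[
s_{i}^{N}=\sum_{j}a_{ij}s_{j}^{2N}\quad\text{with}\quad a_{ij}\in\Gamma(X,\cL_{j}^{-2N}\otimes\cL_{i}^{N})\subset S.
\]
Thus every generator of $J$ lies in $J^{2}$.
\end{proof}

\begin{Theorem}\label{thm:main}
For a divisorial scheme $X$, these four statements are equivalent:
\begin{enumerate}
\item Countable direct products are exact in $\QCoh X$.
\item All direct products are exact in $\QCoh X$.
\item There are enough projective objects in $\QCoh X$.
\item The scheme $X$ is affine.
\end{enumerate}
\end{Theorem}

\begin{proof}
(4)$\Rightarrow$(3): In this case $\QCoh X$ is equivalent to the category of modules over a ring.

(3)$\Rightarrow$(2): Given epimorphisms $\cM_{\lambda}\to\cM'_{\lambda}$, choose an epimorphism $\cP\to\prod_{\lambda}\cM'_{\lambda}$ with $\cP$ projective. Lifting its components factors it through $\prod_{\lambda}\cM_{\lambda}\to\prod_{\lambda}\cM'_{\lambda}$, so the latter is an epimorphism.

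(2)$\Rightarrow$(1): This is trivial.

(1)$\Rightarrow$(4): Take $N$ and $J$ from Lemma~\ref{lem:idem}. Proposition~\ref{prop:nak} with $M=J$ gives $e=\sum_{i}b_{i}s_{i}^{N}$, where $b_{i}\in S$, such that $es_{j}^{N}=s_{j}^{N}$ for all $j$. As $s_{j}$ is homogeneous, these equations remain true when $e$ is replaced by its component of degree zero. So we may assume that $b_{i}\in\Gamma(X,\cL_{i}^{-N})$. Then $e$ and $f_{i}:=b_{i}s_{i}^{N}$ are global functions.

The equation $es_{j}^{N}=s_{j}^{N}$ shows that $e=1$ on $X_{s_{j}}$ for each $j$. Hence $f_{1}+\cdots+f_{r}=1$. Moreover $X_{f_{i}}\subset X_{s_{i}}$, so $X_{f_{i}}$ is a principal open subset of an affine scheme and is itself affine. By Corollary~\ref{cor:tools}~(2), $X$ is affine.
\end{proof}

\begin{Corollary}\label{cor:closed}
If $\QCoh X$ has exact countable direct products, then every divisorial closed subscheme of the scheme $X$ is affine.
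\end{Corollary}

\begin{proof}
For a closed immersion $\iota\colon Y\to X$, the functor $\iota_{*}\colon\QCoh Y\to\QCoh X$ is a right adjoint, so it preserves direct products. It is exact and faithful, so it preserves and reflects epimorphisms. Therefore $\QCoh Y$ has exact countable direct products, and Theorem~\ref{thm:main} applies when $Y$ is divisorial.
\end{proof}

\section{Quasi-compact quasi-separated schemes}\label{sec:qcqs}

Throughout this section, $X$ is quasi-compact and quasi-separated. Since there may now be too few invertible sheaves, we work with endomorphisms of sheaves of finite type instead. The map on $H^{1}(X,-)$ induced by a morphism $g$ is denoted by $g_{*}$.

\begin{Remark}\label{rem:facts}
We use the following standard facts. The tags refer to \cite{Stacks}.
\begin{enumerate}
\item Each $\cM\in\QCoh X$ is the directed union of its quasi-coherent subsheaves of finite type (Tag~01PG), and $H^{1}(X,-)$ commutes with direct limits (Tag~01FF). So each class in $H^{1}(X,\cM)$ comes from such a subsheaf.
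\item Each class in $H^{1}(X,\cM)$ is the image of $1$ under the connecting map of an exact sequence $0\to\cM\to\cE\to\cO_{X}\to 0$ (Tag~0B39), and $\cE$ is again quasi-coherent (Tag~01LA).
\item Quasi-coherent sheaves on affine schemes have no higher cohomology (Tag~01XB), and direct image along an affine morphism preserves the cohomology of quasi-coherent sheaves (Tag~089W).
\item Serre's criterion: if $H^{1}(X,-)$ vanishes on $\QCoh X$, then $X$ is affine (Tag~01XF).
\end{enumerate}
\end{Remark}

\begin{Lemma}\label{lem:universal}
Suppose that direct products are exact in $\QCoh X$. Then there are $\cK\in\QCoh X$ of finite type and $\eta\in H^{1}(X,\cK)$ such that, for every $\cM\in\QCoh X$, each class in $H^{1}(X,\cM)$ equals $h_{*}\eta$ for some $h\colon\cK\to\cM$.
\end{Lemma}

\begin{proof}
By Remark~\ref{rem:facts}~(1), it is enough to treat $\cM$ of finite type. The pairs consisting of such a sheaf and a class in its first cohomology have a set of representatives $(\cM_{\lambda},\xi_{\lambda})$ up to isomorphism. Represent $\xi_{\lambda}$ by an extension $\cE_{\lambda}$ as in Remark~\ref{rem:facts}~(2). The sequence
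\[
0\to\prod_{\lambda}\cM_{\lambda}\to\prod_{\lambda}\cE_{\lambda}\to\prod_{\lambda}\cO_{X}\to 0
\]
is exact. By naturality, its connecting map sends the section $(1)_{\lambda}$ to a class in $H^{1}(X,\prod_{\lambda}\cM_{\lambda})$ that projects to $\xi_{\lambda}$ for every $\lambda$. This class comes from some $\eta\in H^{1}(X,\cK)$, where $\cK\subset\prod_{\lambda}\cM_{\lambda}$ is a quasi-coherent subsheaf of finite type. The projections restricted to $\cK$ are the required morphisms.
\end{proof}

\begin{Lemma}\label{lem:nil}
Let $U\subset X$ be an affine open subset and let $\cI\subset\cO_{X}$ be a quasi-coherent ideal with zero locus $X\setminus U$. Let $\cK\in\QCoh X$ be of finite type and let $g\colon\cK\to\cK$ have image in $\cI\cK$. Then each element of $H^{1}(X,\cK)$ is annihilated by a power of $g_{*}$.
\end{Lemma}

\begin{proof}
Make $\cK$ an $\cO_{X}[t]$-module by letting $t$ act as $g$, and consider
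\[
\cK[t^{-1}]=\varinjlim\bigl(\cK\xrightarrow{g}\cK\xrightarrow{g}\cdots\bigr).
\]
As $H^{1}(X,-)$ commutes with direct limits, we must show that $H^{1}(X,\cK[t^{-1}])=0$.

Let $\pi\colon X':=X\times\Spec\bbZ[t,t^{-1}]\to X$ be the projection, which is affine. Then $\cK[t^{-1}]=\pi_{*}\cF$ for a sheaf $\cF\in\QCoh X'$ of finite type. Since $t\cK\subset\cI\cK$ and $t$ is invertible on $X'$, we have $\cF=\cI\cF$. If $y\in X'$ lies over $X\setminus U$, then $\cI$ maps into the maximal ideal of $\cO_{X',y}$, so $\cF_{y}=0$ by Nakayama's lemma. Thus the support $W$ of $\cF$ lies in the affine open subset $\pi^{-1}(U)$. It is closed in $X'$ because $\cF$ is of finite type. As a sheaf of abelian groups, both on $X'$ and on $\pi^{-1}(U)$, $\cF$ is therefore the direct image of its restriction to the closed subspace $W$. This gives
\[
H^{1}(X,\cK[t^{-1}])\cong H^{1}(X',\cF)\cong H^{1}(W,\cF|_{W})\cong H^{1}(\pi^{-1}(U),\cF)=0.\qedhere
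\]
\end{proof}

\begin{Theorem}\label{thm:qcqs}
Statements \textup{(2)}, \textup{(3)}, and \textup{(4)} of Theorem~\ref{thm:main} are equivalent for every quasi-compact quasi-separated scheme $X$.
\end{Theorem}

\begin{proof}
The proofs of (4)$\Rightarrow$(3)$\Rightarrow$(2) given above are valid for any scheme. Assume (2), and take $(\cK,\eta)$ from Lemma~\ref{lem:universal}. By Serre's criterion, it suffices to show that $\eta=0$.

Choose an affine open cover $U_{1},\ldots,U_{r}$ of $X$, and let $\cI_{i}$ be the ideal of the reduced closed subscheme $X\setminus U_{i}$. For $0\leq i\leq r$, let $\eta_{i}$ be the image of $\eta$ in the first cohomology of
\[
\cK_{i}:=\cK/(\cI_{1}+\cdots+\cI_{i})\cK.
\]
Then $\eta_{0}=\eta$, and $\eta_{r}=0$ because $\cK_{r}=0$.

Suppose that $\eta_{i}=0$ for some $i\geq 1$. By the exact sequence $0\to\cI_{i}\cK_{i-1}\to\cK_{i-1}\to\cK_{i}\to 0$, the class $\eta_{i-1}$ is the image of a class in $H^{1}(X,\cI_{i}\cK_{i-1})$. Write the latter as $h_{*}\eta$ with $h\colon\cK\to\cI_{i}\cK_{i-1}$. The target of $h$ is annihilated by $\cI_{1}+\cdots+\cI_{i-1}$, so $h$ induces an endomorphism
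\[
g\colon\cK_{i-1}\to\cI_{i}\cK_{i-1}\subset\cK_{i-1}\quad\text{with}\quad g_{*}\eta_{i-1}=\eta_{i-1}.
\]
Lemma~\ref{lem:nil} forces $\eta_{i-1}=0$. Descending induction on $i$ gives $\eta=0$.
\end{proof}

\begin{Remark}
Quasi-compactness cannot be dropped. If $X$ is an infinite disjoint union of spectra of fields, then every object of $\QCoh X$ is projective, although $X$ is not affine.
\end{Remark}

\begin{thebibliography}{MPSV25}

\bibitem[AM69]{AM69}
M.~F. Atiyah and I.~G. Macdonald, \emph{Introduction to commutative algebra}, Addison-Wesley, 1969.

\bibitem[Gro57]{Gro57}
A.~Grothendieck, \emph{Sur quelques points d'alg\`ebre homologique}, T\^ohoku Math. J. (2) \textbf{9} (1957), 119--221.

\bibitem[Har77]{Har77}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics, vol.~52, Springer, 1977.

\bibitem[Kan19]{Kan19}
R.~Kanda, \emph{Non-exactness of direct products of quasi-coherent sheaves}, Doc. Math. \textbf{24} (2019), 2037--2056; arXiv:1810.08752.

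\bibitem[Kan26]{Kan26}
R.~Kanda, \emph{A Grothendieck category with a noetherian generator and exact products that is not a module category}, arXiv:2607.23520.

\bibitem[Kra05]{Kra05}
H.~Krause, \emph{The stable derived category of a noetherian scheme}, Compos. Math. \textbf{141} (2005), 1128--1162.

\bibitem[MPSV25]{MPSV25}
L.~Martini, C.~E. Parra, M.~Saor\'{\i}n, and S.~Virili, \emph{Locally finitely presented Grothendieck categories with a flat generator}, arXiv:2508.00670.

\bibitem[Roo65]{Roo65}
J.-E. Roos, \emph{Caract\'erisation des cat\'egories qui sont quotients de cat\'egories de modules par des sous-cat\'egories bilocalisantes}, C. R. Acad. Sci. Paris \textbf{261} (1965), 4954--4957.

\bibitem[Roo66]{Roo66}
J.-E. Roos, \emph{Sur les foncteurs d\'eriv\'es des produits infinis dans les cat\'egories de Grothendieck. Exemples et contre-exemples}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{263} (1966), A895--A898.

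\bibitem[Stacks]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
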